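# A short proof that RNP differentiability spaces are PI-rectifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson-Bique proved that a complete metric measure space is an RNP differentiability space if and only if it is PI-rectifiable and its porous sets are null. We give a short proof, based on one inequality for real-valued Lipschitz functions. The forward implication is proved from textbook facts, without the earlier theorems of Bate–Speight and Bate–Li and without curve fragments. As in the original, the converse is deduced from the Cheeger–Kleiner theorem.

## 1. Introduction

### Definitions and statement

A *metric measure space* $(X,d,\mu)$ is complete and separable, and $\mu$ is a Borel measure that is positive and finite on balls. Balls are open. We write $\langle f\rangle_E$ for the mean of $f$ over $E$, and $\operatorname{osc}_E u=\sup_Eu-\inf_Eu$. The Lipschitz constant of $u$ is $L(u)$, and
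$$\operatorname{Lip}u(x)=\limsup_{y\to x}\frac{\|u(y)-u(x)\|}{d(x,y)},$$
with value $0$ at isolated points.

A *PI space* is a doubling metric measure space for which there are $p,C,\Lambda\in[1,\infty)$ such that
$$\big\langle|u-\langle u\rangle_B|\big\rangle_B\le Cr\,\big\langle(\operatorname{Lip}u)^p\big\rangle_{\Lambda B}^{1/p}$$
for all real Lipschitz functions $u$ and all balls $B$, where $r$ is the radius of $B$. In a *local PI space*, doubling and this inequality are required only below some fixed radius.

A measurable set $E\subset X$ *embeds* in $(Y,\nu)$ if there is an isometric map $\iota:E\to Y$ with $\iota_*(\mu|_E)=\nu|_{\iota(E)}$. The space $X$ is *PI-rectifiable* if almost all of it is covered by countably many sets that embed in local PI spaces.

A Banach space $V$ has the *Radon–Nikodym property* (RNP) if Lipschitz maps $[0,1]\to V$ are differentiable almost everywhere. The space $X$ is an *RNP differentiability space* if almost all of it is covered by countably many *charts*. A chart is a measurable set $E$ together with a Lipschitz map $\varphi:X\to\mathbb R^k$, $k\ge0$, with the following property. For every Lipschitz map $f$ from $X$ to an RNP space $V$, and almost every $x\in E$, there is a unique linear $T:\mathbb R^k\to V$ with $\operatorname{Lip}(f-T\varphi)(x)=0$.

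A set $S$ is *porous at* $x\in S$ if $\limsup_{y\to x}d(y,S)/d(x,y)>0$. It is *porous* if it is porous at each of its points. See the final remark for a comment on this definition.

For $0<\delta<1$ and $n\in\mathbb N$, let $X(\delta,n)$ be the set of points $x$ such that
$$\operatorname{osc}_Bu\le\delta r\,L(u)+\frac{nr}{\mu(B)}\int_{nB}\operatorname{Lip}u\,d\mu\tag{$*$}$$
for every ball $B=B(x,r)$ with $r<1/n$ and every Lipschitz $u:X\to\mathbb R$. These sets increase with $\delta$ and with $n$.

**Theorem 1.** *For a metric measure space $X$, the following are equivalent.*

* (a) *$X$ is an RNP differentiability space.*
* (b) *For every $\delta$, the set $\bigcup_nX(\delta,n)$ has full measure.*
* (c) *$X$ is PI-rectifiable and every porous set is null.*

*In (c), the local PI spaces can be taken to be compact PI spaces.*

### Previous work

The equivalence of (a) and (c) is the main theorem of Eriksson-Bique [EB, Theorem 1.1]. The known proof of (a)⇒(c) has four parts.

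1. Bate and Speight [BS] show that porous sets are null and that $\mu$ is pointwise doubling.
2. Bate and Li [BL] construct a non-differentiable map to show that nearby points are joined by curve fragments avoiding any set of small density.
3. Eriksson-Bique glues a modified hyperbolic filling to a compact piece of $X$. He verifies a connectivity condition there by discretizing and rerouting curve fragments.
4. He derives a Poincaré inequality from that condition by iterated gap-filling and limits of fragments.

Recent papers [BW, CES] quote the theorem from [BL, EB], and I know of no other proof.

### What is new

The contribution is the proof, which replaces all four parts.

* **Section 2 replaces parts 1 and 2.** We obtain $(*)$ from a finite covering and Markov's inequality, with no doubling hypothesis. Doubling and the nullity of porous sets then follow by testing $(*)$ on a truncated distance function.
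* **Section 3 replaces part 4.** One McShane extension shows that a best constant $A$ satisfies $A\le\beta A+C$ with $\beta<1$. No curve is constructed.
* **Section 4 replaces part 3.** The plain Whitney graph of the complement of the compact piece suffices. The nets on that piece, the vertical rays and the intermediate density set of [EB] are not needed. We transfer $(*)$ to the new space by extending functions.

Several ideas are borrowed. Condition (b) is a variant of the asymptotic Poincaré inequality of [BL], and using locally bad functions as coordinates of a vector-valued map is their strategy. Thickening by a weighted graph is due to [EB]. Lemma 3 resembles the extension theorem of [DGP]. Lipschitz truncation followed by absorption comes from Keith and Zhong [KZ], and an estimate like (3.2) is used in [EB2].

### Results quoted

The proof of (a)⇒(b)⇒(c) uses the following textbook facts.

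* McShane's extension theorem and the finite $3r$-covering lemma.
* The weak $(1,1)$ bound for the uncentred maximal operator $M$ of a doubling measure.
* The Lebesgue density theorem for measures with $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ almost everywhere [HKST, §3.4].
* Reflexive spaces have the RNP.

Two further results are used only for (c)⇒(a).

* Every PI space is an RNP differentiability space ([CK, Theorem 1.5], extending [C]).
* A Lipschitz map from a doubling subset of a metric space into a Banach space extends to a Lipschitz map on the whole space [LN, Theorem 1.6].

By Keith's theorem [K, Theorem 2], a PI space also satisfies the Poincaré inequality for upper gradients, as assumed in [CK]. It therefore satisfies it for the lower pointwise Lipschitz constant, as required in [EB]. We produce compact PI spaces in one direction and assume only local PI spaces in the other, so Theorem 1 holds under each of these conventions.

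## 2. Differentiability implies $(*)$

**Lemma 2.** *The set $X(\delta,n)$ is closed. If $x\in X(\delta,n)$, $r<1/n$ and $y\in B(x,r)$, then*
$$\mu(B(x,r))\le(n/\delta)\,\mu(B(y,3\delta r)).$$

*Proof.* Let $x_j\to x$ with $x_j\in X(\delta,n)$, and let $r<1/n$. The balls $B(x_j,r-d(x,x_j))$ lie in $B(x,r)$, and their $n$-fold dilates lie in $B(x,nr)$. They eventually contain each $B(x,s)$ with $s<r$. Hence $(*)$ passes to the limit.

The second claim is trivial if $B(x,r)\subset B(y,3\delta r)$. Otherwise apply $(*)$ to $u=\min\{d(\cdot,y),2\delta r\}$. This function is $1$-Lipschitz, has oscillation $2\delta r$ on $B(x,r)$, and satisfies $\operatorname{Lip}u\le1_{B(y,3\delta r)}$. ∎

We need two ways of modifying a Lipschitz function. The first is a slow cut-off. Given $u$, points $a,b$ and $R>0$, put $\omega=|u(a)-u(b)|$ and
$$v=\min\big\{|u-u(a)|,\ \omega\,(1-d(\cdot,b)/R)_+\big\}.\tag{2.1}$$
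Then $0=v(a)\le v\le v(b)=\omega$, and $v$ vanishes outside $B(b,R)$. Moreover,
$$L(v)\le\max\{L(u),\omega/R\},\qquad\operatorname{Lip}v\le1_{B(b,R)}\operatorname{Lip}u+\omega/R.\tag{2.2}$$

The second turns flatness at a compact set into flatness near it.

**Lemma 3.** *Let $v\ge0$ be $1$-Lipschitz, let $K\ne\emptyset$ be compact, and let $0<\varepsilon\le1$ and $\rho,\eta>0$. Suppose that $|v(x)-v(z)|\le\varepsilon d(x,z)$ whenever $z\in K$ and $d(x,z)<\rho$. Then there is a $3$-Lipschitz function $\hat v$ with $(v-\eta)_+\le\hat v\le v$ that is $2\varepsilon$-Lipschitz in a neighbourhood of each point of $K$.*

*Proof.* Put $\psi(t)=\max\{2\varepsilon t,3t-\rho\}$ and
$$h(x)=\max_{z\in K}\big(v(z)-\psi(d(x,z))\big).$$
The function $h$ is $3$-Lipschitz. Let $z_x$ attain the maximum. For $z\in K$ and $t=d(x,z)$ we have $\psi(t)\ge|v(x)-v(z)|+\varepsilon t$, as one checks separately for $t<\rho$ and $t\ge\rho$. Hence
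$$h(x)\le v(x)-\varepsilon d(x,z_x),\qquad h=v\text{ on }K.$$

Take $\hat v=\max\{h,v-\eta,0\}$. Near a point of $K$ the difference $v-h$ is small, so $\hat v=h_+$ there and $z_x$ is close to $x$. Thus any $x,x'$ in a small enough neighbourhood are both within $\rho/3$ of $z_x$. Since $\psi(t)=2\varepsilon t$ on $[0,\rho/3]$, this gives $h(x')\ge h(x)-2\varepsilon d(x,x')$. ∎

**Lemma 4.** *Let $K$ be compact and disjoint from $\bigcup_nX(\delta,n)$, and let $0<\tau<\mu(K)$. There are a compact set $K'\subset K$ with $\mu(K\setminus K')<\tau$, an integer $N$, and a $3$-Lipschitz map $F:X\to\ell^\infty_N$ such that:*

1. *$\|F\|\le\tau$, and $F(x)=0$ when $d(x,K)\ge\tau$;*
2. *$F$ is $\tau$-Lipschitz in a neighbourhood of each point of $K'$;*
3. *for each $z\in K$ there is $y$ with $0<d(y,z)<\tau$ and $\|F(y)-F(z)\|\ge\frac{\delta}{16}d(y,z)$.*

*Proof.* Let $n\ge4$ be large. Each point of $K$ is the centre of a ball on which $(*)$ fails with $n^2$ in place of $n$. By compactness and the covering lemma, we can choose finitely many disjoint such balls $B_1,\dots,B_N$, of radii $r_i<n^{-2}$, with $K\subset\bigcup_i3B_i$. So there are $1$-Lipschitz functions $u_i$ and points $a_i,b_i\in B_i$ with
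$$2r_i\ge|u_i(a_i)-u_i(b_i)|>\delta r_i+\frac{n^2r_i}{\mu(B_i)}\int_{n^2B_i}\operatorname{Lip}u_i\,d\mu.$$
Consequently $G=\sum_i1_{n^2B_i}\operatorname{Lip}u_i$ satisfies
$$\int G\,d\mu\le2n^{-2}\sum_i\mu(B_i)\le2n^{-2}\mu(\{d(\cdot,K)<1\}).$$
By Markov's inequality, $\mu(\{G>1/n\})<\tau$ when $n$ is large.

Let $v_i$ be the cut-off (2.1) formed from $u_i,a_i,b_i$ with $R=nr_i$. It is $1$-Lipschitz, bounded by $2r_i$, and zero outside $(n+1)B_i$. By (2.2), $\operatorname{Lip}v_i\le G+2/n$. The compact sets
$$\big\{z\in K:\ |v_i(x)-v_i(z)|\le\tfrac4n\,d(x,z)\text{ for all }i\text{ and all }x\in B(z,\rho)\big\}$$
increase as $\rho\downarrow0$, and their union contains $K\cap\{G\le1/n\}$. Let $K'$ be one of them with $\mu(K\setminus K')<\tau$.

Apply Lemma 3 to $v_i$ and $K'$, with $\varepsilon=4/n$ and $\eta=\delta r_i/2$. Put $F=(\hat v_1,\dots,\hat v_N)$. Properties 1 and 2 hold when $n$ is large.

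For property 3, let $z\in3B_i$. Since $\hat v_i(b_i)-\hat v_i(a_i)>\delta r_i/2$, some $y\in\{a_i,b_i\}$ has $\|F(y)-F(z)\|>\delta r_i/4$. This point satisfies $0<d(y,z)<4r_i$. ∎

**Proof of (a)⇒(b).** Suppose that (b) fails for some $\delta$. Choose a compact set $K_0$ of positive measure that misses $\bigcup_nX(\delta,n)$. Put $\rho_0=\min\{1,\mu(K_0)/2\}$.

For $k=1,2,\dots$, apply Lemma 4 to $K_{k-1}$ with $\tau_k=2^{-k}\rho_{k-1}$. This gives $K_k\subset K_{k-1}$ and $F_k:X\to\ell^\infty_{N_k}$. By compactness, choose $0<\rho_k\le\rho_{k-1}$ so that $F_k$ is $2^{-k}$-Lipschitz on $B(z,2\rho_k)$ for every $z\in K_k$. The set $K_\infty=\bigcap_kK_k$ has measure at least $\mu(K_0)/2$.

Consider
$$F=(F_k)_k:X\to V=\Big(\bigoplus_k\ell^\infty_{N_k}\Big)_{\ell^2}.$$
The space $V$ is reflexive, so it has the RNP.

*The map $F$ is $5$-Lipschitz.* Let $t=d(x,y)$, and let $j$ be the first index with $\|F_j(x)-F_j(y)\|>2^{-j}t$. If there is none, we are done. Otherwise, the choice of $\rho_j$ leaves two possibilities.

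* $t\ge\rho_j$. Then $\|F_k(x)-F_k(y)\|\le2\tau_k\le2^{1-k}t$ for all $k>j$.
* Both $x$ and $y$ are at distance at least $\rho_j$ from $K_j$. Then $F_k(x)=F_k(y)=0$ for all $k>j$.

The $j$th term is at most $3t$, so in both cases $\sum_k\|F_k(x)-F_k(y)\|\le5t$.

*The map $F$ is differentiable at no $z\in K_\infty$.* Suppose that $\operatorname{Lip}(F-T\varphi)(z)=0$ for a chart map $\varphi$ and a linear map $T=(T_k)_k$. Since the domain of $T$ is finite-dimensional, $\|T_k\|\to0$. Property 3 gives points $y_k\to z$ with
$$\frac\delta{16}\le\frac{\|F_k(y_k)-F_k(z)\|}{d(y_k,z)}\le\|T_k\|L(\varphi)+o(1)\to0,$$
which is absurd. Hence (a) fails. ∎

## 3. A criterion for the Poincaré inequality

**Proposition 5.** *Let $(Y,d,\nu)$ be doubling. Suppose there are $0<\theta<1$, $C_0\ge1$ and $r_0>0$ such that*
$$|u(x)-u(y)|\le d(x,y)\Big(\theta L(u)+C_0\max_{z\in\{x,y\}}M(\operatorname{Lip}u)(z)\Big)\tag{3.1}$$
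*for all Lipschitz $u$ whenever $d(x,y)<r_0$. Then $Y$ is a local PI space. If $Y$ is compact, it is a finite disjoint union of compact PI spaces.*

*Proof.* We first recall that, for bounded $f\ge0$ and $t>0$,
$$M(1_{\{Mf>t\}})(x)\le C_1\,Mf(x)/t,\tag{3.2}$$
where $C_1$ depends only on the doubling constant $D$.

To see this, we may assume $t>D^2Mf(x)$. Let $B$ be a ball containing $x$, and let $B'$ be a ball meeting $B$. If the radius of $B'$ is at least that of $B$, then $x\in3B'$, so $\langle f\rangle_{B'}\le D^2Mf(x)<t$. Otherwise $B'\subset3B$. Thus $B\cap\{Mf>t\}\subset\{M(f1_{3B})>t\}$, and the weak $(1,1)$ bound gives (3.2).

Fix $\kappa>1$ with $\kappa\theta<1$. Then fix $p>1$ so large that
$$\beta:=\kappa\,(\theta+C_0C_1\kappa^{-p})<1.$$
Put $A_0=C_0/(1-\beta)$.

*Step 1: absorption.* Let $u$ be bounded, Lipschitz and non-constant. Put
$$g=\operatorname{Lip}u+r_0^{-1}\operatorname{osc}_Yu,\qquad h=(M(g^p))^{1/p}.$$
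Let $A$ be the least constant such that
$$|u(x)-u(y)|\le A\,d(x,y)\max\{h(x),h(y)\}\quad\text{for all }x,y\in Y.\tag{3.3}$$
It is finite because $\inf h>0$. We claim that $A\le A_0$.

Pairs with $d(x,y)\ge r_0$ satisfy (3.3) with constant $1$. Fix a pair with $d(x,y)<r_0$, and put
$$\lambda=\max\{h(x),h(y)\},\qquad G=\{h\le\kappa\lambda\}.$$
By (3.3), $u|_G$ is $A\kappa\lambda$-Lipschitz. Let $v$ be an extension of $u|_G$ to $Y$ with the same constant.

At a density point $z\in G$, doubling gives $d(z',G)=o(d(z',z))$ as $z'\to z$. Hence $\operatorname{Lip}(v-u)(z)=0$. Therefore
$$\operatorname{Lip}v\le g+A\kappa\lambda\,1_{Y\setminus G}\quad\text{almost everywhere}.$$
By Hölder's inequality, and by (3.2) with $f=g^p$ and $t=(\kappa\lambda)^p$, at both $x$ and $y$ we have
$$M(\operatorname{Lip}v)\le\lambda+A\kappa\lambda\,C_1\kappa^{-p}.$$
Since $x,y\in G$, applying (3.1) to $v$ gives
$$|u(x)-u(y)|\le(\beta A+C_0)\,\lambda\,d(x,y).$$
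By minimality, $A\le\beta A+C_0$. This proves the claim.

*Step 2: localization.* Let $B$ have radius $r\le r_1:=r_0/(8A_0)$. Put
$$R=8A_0r,\qquad\Lambda=8A_0+1,\qquad H=\big(M(1_{\Lambda B}(\operatorname{Lip}u)^p)\big)^{1/p},$$
where $u$ is now any Lipschitz function. Let $a,b\in B$ with $\omega=|u(a)-u(b)|>0$, and apply Step 1 to the cut-off (2.1). By (2.2), its function $h$ is at most $H+2\omega/R$. So
$$\omega\le2A_0r\,\big(H(a)+H(b)+2\omega/R\big).$$
The last term contributes $\omega/2$. Hence
$$|u(a)-u(b)|\le4A_0r\,(H(a)+H(b)).$$
Averaging over $a,b\in B$ gives $\langle|u-\langle u\rangle_B|\rangle_B\le8A_0r\langle H\rangle_B$.

Put $I=\langle(\operatorname{Lip}u)^p\rangle_{\Lambda B}^{1/p}$. The weak $(1,1)$ bound and doubling give
$$\nu(B\cap\{H>t\})\le\nu(B)\min\{1,C(I/t)^p\}.$$
Since $p>1$, integrating in $t$ gives $\langle H\rangle_B\le C'I$. Thus $Y$ is a local PI space.

*Step 3: the compact case.* Cover $Y$ by finitely many balls of radius $r_1$, and group them by the components of their intersection graph. The unions $Y_j$ of the groups are disjoint and open. They are therefore compact and at positive distances from each other. So each $Y_j$ is a local PI space, and Lipschitz functions on it extend by zero to Lipschitz functions on $Y$.

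Let $u$ be such a function. If two balls $B,B'$ of the group meet, then $\nu(B\cap B')>0$, and Step 2 gives $|\langle u\rangle_B-\langle u\rangle_{B'}|\le C\|\operatorname{Lip}u\|_{L^p(Y_j)}$. Chaining finitely many balls, we get
$$\inf_{c\in\mathbb R}\int_{Y_j}|u-c|\,d\nu\le C\|\operatorname{Lip}u\|_{L^p(Y_j)}.$$
Balls of radius bounded below have measure bounded below, and a fixed dilate of any of them contains $Y_j$. So doubling and the Poincaré inequality hold in $Y_j$ for these balls too. ∎

## 4. Thickening by a Whitney graph

**Proposition 6.** *For each $m\in\mathbb N$ there is $\delta_m\in(0,1)$ with the following property. For every $n$, every non-empty compact set*
$$K\subset X(\tfrac1{300},m)\cap X(\delta_m,n)$$
*embeds in a compact doubling space $Y$ that satisfies (3.1) with $\theta=\frac12$ and some $C_0,r_0$.*

*Proof.* The constants implicit in $\lesssim$ and $\approx$ depend only on $m$. The number $\delta_m$ is chosen in Step 5 and is not used before then. By Lemma 2,
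$$\mu(B(x,r))\lesssim\mu(B(y,r/100))\qquad(x\in K,\ r<1/m,\ y\in B(x,r)).\tag{4.1}$$

*Step 1: a Whitney cover.* Put
$$R=\frac1{20m},\qquad U=\{d(\cdot,K)<R\},\qquad\Omega=U\setminus K,\qquad s_x=\frac{d(x,K)}{20}.$$
Choose a maximal set $W\subset\Omega$ such that $d(w,w')\ge\min\{s_w,s_{w'}\}$ for distinct $w,w'\in W$. By maximality, the balls $B_w=B(w,s_w)$ cover $\Omega$. Since $s$ is $\frac1{20}$-Lipschitz,
$$d\big(w,(K\cup W)\setminus\{w\}\big)\ge\tfrac{20}{21}s_w.\tag{4.2}$$
In particular, the balls $\frac13B_w$ are disjoint.

If $x\in K$ is nearest to $w$, then (4.1) gives
$$\mu(10B_w)\le\mu(B(x,30s_w))\lesssim\mu(\tfrac13B_w).\tag{4.3}$$
For each $t>0$ we have $\inf_{x\in K}\mu(B(x,t))>0$. So (4.3) and disjointness show that only finitely many $w$ have $s_w>t$.

Write $w\sim w'$ if
$$d(w,w')\le\ell_{ww'}:=2(s_w+s_{w'}),$$
allowing $w=w'$. In that case $\frac9{11}\le s_{w'}/s_w\le\frac{11}9$. Hence $3s_w<\ell_{ww'}<5s_w$ and $B_{w'}\subset10B_w$. By (4.3) and disjointness, $\mu(B_{w'})\approx\mu(B_w)$, and each $w$ has $\lesssim1$ neighbours.

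*Step 2: the space.* For each unordered pair $w\sim w'$, glue to $X$ an interval of length $\ell_{ww'}$ with ends $w$ and $w'$. We call it an *edge*. The loops, where $w=w'$, ensure that every vertex lies on an edge.

Use the glued metric: one may travel along edges, and jump between points $a,b\in X$ at cost $d(a,b)$. Since $\ell_{ww'}\ge d(w,w')$, this metric extends $d$. A cheapest route can be taken either inside one edge, or as a run to an end of an edge, one jump, and a run along an edge. Any of these three parts may be trivial.

Let $Y$ be the union of $K$ and all the edges, and write $B_Y$ for its balls. Let $\nu$ be $\mu|_K$ plus, on each edge $ww'$, the uniform measure of total mass $\mu(B_w)+\mu(B_{w'})$. Then $K$ embeds in $(Y,\nu)$.

Let $S_w$ be the union of the edges at $w$. On $S_w$, the density of $\nu$ with respect to length is $\approx\mu(B_w)/s_w$, and
$$\nu(S_w)\approx\mu(B_w)\approx\mu(\tfrac13B_w).\tag{4.4}$$
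In particular, $\nu$ is finite.

Every point of $B_w\cup S_w$ is at distance less than $5s_w$ from $w$, and hence at distance between $15s_w$ and $25s_w$ from $K$. So only finitely many edges leave any given neighbourhood of $K$, and $Y$ is compact. It also follows that, for $x\in K$,
$$\text{if }B_w\cup S_w\text{ meets the }r\text{-ball about }x,\text{ then it lies in the }2r\text{-ball about }x.\tag{4.5}$$

*Step 3: doubling.* Sum (4.4) over the sets $S_w$, respectively $B_w$, that meet the $r$-ball about $x\in K$, and add the measure of the part of that ball in $K$. Each edge belongs to at most two sets $S_w$, so (4.5) gives
$$\nu(B_Y(x,r))\lesssim\mu(B(x,2r))\quad(r>0),\qquad\mu(B(x,r))\lesssim\nu(B_Y(x,2r))\quad(r\le R).\tag{4.6}$$

Now let $y$ lie on an edge $ww'$. By (4.2), a jump from $w$ or $w'$ to another point of $K\cup W$ costs more than $s_w/2$. So each $y'\in B_Y(y,s_w/2)$ is joined to $y$ by an arc of length $d(y,y')$ in $S_w\cup S_{w'}$. This union has boundedly many edges, and therefore
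$$\nu(B_Y(y,r))\approx r\,\mu(B_w)/s_w\qquad(y\in S_w,\ r\le s_w/2).\tag{4.7}$$

Thus all balls in $Y$ have positive measure. By compactness it suffices to prove doubling for $r\le R/3$. Given $y\in Y$, let $x\in K$ be nearest to $y$.

If $r\ge2d(x,y)$, then (4.6) and (4.1) give
$$\nu(B_Y(y,2r))\lesssim\mu(B(x,6r))\lesssim\mu(B(x,r/4))\lesssim\nu(B_Y(y,r)).$$
Otherwise $y\in S_w$ for some $w$, and $r<50s_w$. If $r\le s_w/4$, use (4.7). If $r>s_w/4$, then (4.6), (4.1), (4.3) and (4.7) give
$$\nu(B_Y(y,2r))\lesssim\mu(B(x,250s_w))\lesssim\mu(B_w)\lesssim\nu(B_Y(y,r)).$$

*Step 4: passing from functions on $Y$ to functions on $X$.* Let $u:Y\to\mathbb R$ be Lipschitz. Put $g=\operatorname{Lip}u$ and $g_w=\langle g\rangle_{S_w}\le L(u)$. Integrating along edges gives
$$\operatorname{osc}_{S_w}u\lesssim s_wg_w.\tag{4.8}$$
With $\psi_w=(2-d(\cdot,w)/s_w)_+$, define
$$\tilde u=u\ \text{ on }K,\qquad\tilde u=\frac{\sum_w\psi_w\,u(w)}{\sum_w\psi_w}\ \text{ on }\Omega.$$
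The denominator is at least $1$. On $\Omega\cap2B_w$, only the boundedly many terms with $w'\sim w$ occur. For these, $w'\in S_w$, $0\le\psi_{w'}\le2$ and $L(\psi_{w'})\lesssim1/s_w$. Subtracting $u(w)$ and using (4.8), we get
$$|\tilde u-u(w)|\lesssim s_wg_w\ \text{ on }\Omega\cap2B_w,\qquad L(\tilde u|_{\Omega\cap2B_w})\lesssim g_w.\tag{4.9}$$

We claim that
$$L(\tilde u)\le C_2L(u),\quad\text{with }C_2\ge1\text{ depending only on }m.\tag{4.10}$$
Let $z,z'\in U$ and $t=d(z,z')$. If $z\in B_w$ and $t<s_w$ for some $w$, use (4.9). Otherwise both points are within $22t$ of $K$. Put $z^*=z$ if $z\in K$, and otherwise let $z^*=w$, where $z\in B_w$. Then $d(z,z^*)\lesssim t$, and (4.9) gives $|\tilde u(z)-u(z^*)|\lesssim tL(u)$. The same holds for $z'$. Since $z^*,z'^*\in Y$, the triangle inequality proves (4.10).

Extend $\tilde u$ from the open set $U$ to $X$ with the same Lipschitz constant.

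If $x\in K$ and $z\in\Omega$, then $\tilde u(z)$ is a convex combination of values $u(w)$ with $d(w,x)\le2d(z,x)$. Hence $\operatorname{Lip}\tilde u\le2g$ on $K$. By (4.9) and (4.4), we also have $\int_{\Omega\cap B_w}\operatorname{Lip}\tilde u\,d\mu\lesssim\int_{S_w}g\,d\nu$. Summing and using (4.5),
$$\int_{B(x,r)}\operatorname{Lip}\tilde u\,d\mu\lesssim\int_{B_Y(x,2r)}g\,d\nu\qquad(x\in K,\ r\le R).\tag{4.11}$$

*Step 5: the inequality.* Set $\delta_m=1/(220C_2)$. Let $y,y'\in Y$ with $0<r=d(y,y')<R/(110n)$. Below, $M$ is the maximal operator of $Y$, and $C$ denotes constants independent of $u,y,y'$.

Suppose first that $y\in S_w$ and $r<s_w/2$ for some $w$. Integrate along the arc from $y$ to $y'$ found in Step 3. By (4.7),
$$|u(y)-u(y')|\lesssim\frac{s_w}{\mu(B_w)}\int_{B_Y(y,r)}g\,d\nu\lesssim r\,Mg(y),$$
which gives (3.1).

Otherwise $d(y,K)\le50r$ and $d(y',K)\le51r$. Put $\bar y=y$ if $y\in K$, and otherwise let $\bar y=w$, where $y\in S_w$. In the latter case $S_w\subset B_Y(y,10s_w)$. This ball has measure at most $C\nu(S_w)$, by doubling, (4.7) and (4.4), so $g_w\le C\,Mg(y)$. By (4.8) and (4.9), in both cases
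$$d(y,\bar y)\le d(y,K),\qquad|u(y)-\tilde u(\bar y)|\le Cr\,Mg(y).\tag{4.12}$$
Define $\bar y'$ in the same way. Then (4.12) also holds for $y'$.

Let $x\in K$ be nearest to $y$. Then $\bar y,\bar y'\in B:=B(x,110r)$. Since $x\in X(\delta_m,n)$, we may apply $(*)$ to $\tilde u$ on $B$. By (4.10) and (4.11),
$$|\tilde u(\bar y)-\tilde u(\bar y')|\le\frac r2L(u)+\frac{Cr}{\mu(B)}\int_{B_Y(x,220nr)}g\,d\nu.$$
The ball $B_Y(x,220nr)$ contains $y$. By doubling and (4.6), its measure is at most $C\mu(B)$. So the last term is at most $Cr\,Mg(y)$. Together with (4.12) for $y$ and $y'$, this is (3.1) with $\theta=\frac12$. ∎

## 5. End of the proof of Theorem 1

**Proof of (b)⇒(c).** The closed sets $X(\frac1{300},m)\cap X(\delta_m,n)$, for $m,n\in\mathbb N$, cover almost all of $X$. By inner regularity, so do countably many compact subsets of them. By Propositions 6 and 5, each such subset splits into finitely many pieces that embed in compact PI spaces. This proves PI-rectifiability, together with the last sentence of the theorem.

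Lemma 2, with $y=x$ and $\delta=\frac16$, shows that $\mu$ is pointwise doubling almost everywhere. So the density theorem holds.

Let $S$ be porous, and let $x\in S$ belong to $\bigcup_nX(\delta,n)$ for every $\delta$. This excludes only a null set of points. Choose $c\in(0,1]$ and $y_j\to x$ with $d(y_j,S)\ge c\,d(x,y_j)>0$. Put $r_j=2d(x,y_j)$ and $\delta=c/6$. Then
$$B(y_j,3\delta r_j)\subset B(x,r_j)\setminus\overline S.$$
By Lemma 2, $x$ is not a density point of $\overline S$. Hence $S$ is null. ∎

**Proof of (c)⇒(a).** We first check that every local PI space satisfies (b). Let $L(u)=1$, let $B$ have small radius $r$, and let $y\in B$. Compare $u(y)$ with the mean of $u$ on $B(y,\delta r/4)$. Doubling, the Poincaré inequality on $2B$, and $(\operatorname{Lip}u)^p\le\operatorname{Lip}u$ give
$$|u(y)-\langle u\rangle_{2B}|\le\delta r/4+C_\delta\,r\,\langle\operatorname{Lip}u\rangle_{2\Lambda B}^{1/p}.$$
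Now use $t^{1/p}\le\eta+\eta^{1-p}t$ with $\eta=\delta/(4C_\delta)$. This gives $(*)$ at every point, for large $n$.

By the implication just proved, porous subsets of a local PI space are null, and almost all of it is covered by countably many sets that embed in compact PI spaces. Composing embeddings and using inner regularity, we can therefore cover almost all of $X$ by countably many compact sets $K$, each identified with a subset of a compact PI space $Y$.

Fix such $K$ and $Y$. The points at which $K$ is porous in $X$ form a porous set, which is null. The same holds in $Y$. So for almost every $x\in K$ we have $d(z,K)=o(d(z,x))$ as $z\to x$, both in $X$ and in $Y$. At such a point, every Banach-valued Lipschitz map $h$ on either space satisfies
$$\operatorname{Lip}h(x)=0\iff\operatorname{Lip}(h|_K)(x)=0.\tag{5.1}$$

By the Cheeger–Kleiner theorem, almost all of $Y$ is covered by countably many charts $(E,\varphi)$. Extend $\varphi|_K$ to a Lipschitz map $\bar\varphi$ on $X$. Given a Lipschitz map $f$ from $X$ to an RNP space $V$, extend $f|_K$ to a Lipschitz map $\bar f:Y\to V$. By (5.1), for almost every $x\in K\cap E$ and every linear $T$,
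$$\operatorname{Lip}(f-T\bar\varphi)(x)=0\text{ in }X\iff\operatorname{Lip}(\bar f-T\varphi)(x)=0\text{ in }Y.$$
For almost every $x\in E$, exactly one $T$ satisfies the right-hand side. So the pairs $(K\cap E,\bar\varphi)$ are charts, and they cover almost all of $X$. ∎

**Remark on porosity.** We have used the standard pointwise definition, as in [BS, BL, BW]. The definition printed in [EB] asks for holes at *all* small scales. Such sets are porous in our sense, so our forward implication covers that definition too.

The converse has to be read with the pointwise definition. To see this, let $r_k=2^{-k^2}$. Let $X\subset\mathbb R^2$ consist of the segment $[0,1]\times\{0\}$, with length measure, and the points $(jr_k,r_k)$, $0\le j\le1/r_k$, with summable positive masses. This space is PI-rectifiable. A ball of radius $r_k/2$ centred on the segment lies within $r_{k+1}=o(r_k)$ of it. So a set with holes at all small scales is a null subset of the segment. But the segment itself is porous in the pointwise sense, so $X$ is not an RNP differentiability space.

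## References

[BL] D. Bate, S. Li, *Differentiability and Poincaré-type inequalities in metric measure spaces*, Adv. Math. 333 (2018), 868–930.

[BS] D. Bate, G. Speight, *Differentiability, porosity and doubling in metric measure spaces*, Proc. Amer. Math. Soc. 141 (2013), 971–985.

[BW] D. Bate, P. Wald, *Shortcut Laakso spaces, pure PI unrectifiability and differentiability of Lipschitz functions*, arXiv:2510.25715.

[CES] I. Caamaño, S. Eriksson-Bique, E. Soultanis, *Embeddability and rectifiability of Lipschitz differentiability spaces*, arXiv:2609.06700.

[C] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999), 428–517.

[CK] J. Cheeger, B. Kleiner, *Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon–Nikodym property*, Geom. Funct. Anal. 19 (2009), 1017–1028.

[DGP] S. Di Marino, N. Gigli, A. Pratelli, *Global Lipschitz extension preserving local constants*, Rend. Lincei Mat. Appl. 31 (2020), 757–765.

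[EB] S. Eriksson-Bique, *Characterizing spaces satisfying Poincaré inequalities and applications to differentiability*, Geom. Funct. Anal. 29 (2019), 119–189; arXiv:1607.07428.

[EB2] S. Eriksson-Bique, *Alternative proof of Keith–Zhong self-improvement and connectivity*, Ann. Acad. Sci. Fenn. Math. 44 (2019), 407–425.

[HKST] J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, *Sobolev Spaces on Metric Measure Spaces*, Cambridge University Press, 2015.

[K] S. Keith, *Modulus and the Poincaré inequality on metric measure spaces*, Math. Z. 245 (2003), 255–292.

[KZ] S. Keith, X. Zhong, *The Poincaré inequality is an open ended condition*, Ann. of Math. 167 (2008), 575–599.

[LN] J. R. Lee, A. Naor, *Extending Lipschitz functions via random metric partitions*, Invent. Math. 160 (2005), 59–95.
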